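\documentclass[11pt]{article}
\usepackage{amsfonts, amssymb, amsmath, amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{con}[thm]{Conjecture}
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}

\title{\bf Dominance and the eigenvalues of derangement graphs:\\ partitions with different first parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Ku and Wong proved that the absolute values of the eigenvalues $\eta_\lambda$ of the derangement graph increase along the dominance order, provided that the first part of $\lambda$ is fixed. We remove this proviso. If $\mu$ dominates $\lambda$ and $r=\mu_1-\lambda_1$, then $|\eta_\mu|\ge D_r|\eta_\lambda|$, where $D_r$ is the $r$-th derangement number, and this constant is best possible for every $r$. Thus monotonicity can fail only when $r=1$. We show that it does not fail when $\lambda_1>\sqrt n+\frac12$, and that for every large $k$ strict monotonicity holds for all $\lambda\vdash n$ with $\lambda_1=k$ if and only if $n<k^2-\lfloor(6-4\sqrt2)(k-1)-\frac12\rfloor$. We prove the corresponding results for the perfect matching derangement graph, which include a conjecture of Zhang and Dong.
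\end{abstract}

\bigskip\noindent
{\sc keywords:} derangement graph, perfect matchings, dominance order, Jack characters\newline
\noindent
{\sc \small 2020 MSC: 05C50, 05E10, 05A17}

\section{Introduction}

The {\em derangement graph} $\Gamma_n$ is the Cayley graph of the symmetric group $\mathcal S_n$ whose connection set consists of the permutations without fixed points. The {\em perfect matching derangement graph} $\mathcal M_{2n}$ has the perfect matchings of $K_{2n}$ as its vertices, two of them being adjacent when they share no edge. The eigenvalues of both graphs are indexed by the partitions $\lambda\vdash n$.

Lindzey \cite{Lindzey} placed the two spectra in one family. Let $J_\lambda$ be the integral form Jack polynomial with parameter $\alpha$, and let $\eta_\lambda=\eta^{(\alpha)}_\lambda$ be its value at the power sums $p_1=0$, $p_2=p_3=\cdots=1$. The $\eta^{(1)}_\lambda$ are the eigenvalues of $\Gamma_n$ and the $\eta^{(2)}_\lambda$ are those of $\mathcal M_{2n}$. Unless stated otherwise, $\alpha\ge1$ is a real number and $n\ge2$.

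Renteln \cite{Renteln} found a recurrence for the eigenvalues of $\Gamma_n$, from which Ku and Wales \cite{KuWales} deduced that $\eta_\lambda$ has sign $(-1)^{n-\lambda_1}$. The same rule holds for $\mathcal M_{2n}$ \cite{KKW} and for general $\alpha$ \cite{Lindzey}. It remains to compare absolute values. We write $\lambda\unlhd\mu$ if $\lambda_1+\cdots+\lambda_i\le\mu_1+\cdots+\mu_i$ for all $i$, and $\lambda\lhd\mu$ if in addition $\lambda\ne\mu$.

\begin{thm}[\cite{KuWong, Lindzey, ZD}]\label{known}
Let $\lambda\lhd\mu$ be partitions of $n$ with $\lambda_1=\mu_1$. Then $|\eta_\lambda|\le|\eta_\mu|$.
\end{thm}

For $\alpha=1$ this is the theorem by which Ku and Wong \cite{KuWong} settled the Ku--Wales conjecture. It was proved for $\alpha=2$ by Zhang and Dong \cite{ZD} and for all $\alpha\ge0$ by Lindzey \cite{Lindzey}. For $\alpha=1,2$, equality holds exactly when $\mu_1=3$ and $\mu_2\le2$; see \cite{ZD}.

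Much less is known when the first parts differ. Ku and Wales \cite{KuWales} showed for $\Gamma_n$ that $|\eta_\lambda|\le|\eta_\mu|$ whenever $\lfloor n/2\rfloor\le\lambda_1<\mu_1$, whether or not $\lambda\unlhd\mu$. For small $\lambda_1$ monotonicity can fail: in $\Gamma_9$ we have $|\eta_{(3,3,3)}|=32>31=|\eta_{(4,3,2)}|$. Zhang and Dong observed that it fails in $\mathcal M_{2n}$ for $(k^q,1)\lhd(k+1,k^{q-1})$ with $q>2k$, and they proposed the following.

\begin{con}[\cite{ZD}]\label{conj}
Let $\alpha=2$. If $\lambda\lhd\mu$, $\lambda_1\ge2$ and $\mu_1\ge\lambda_1+2$, then $|\eta_\lambda|<|\eta_\mu|$.
\end{con}

Our first result applies to every pair of comparable partitions. Define
\[ d_0=1,\qquad d_1=0,\qquad d_{r+1}=\alpha r(d_r+d_{r-1})\quad(r\ge1). \]
For $\alpha=1$ these are the derangement numbers, and for $\alpha=2$ they are the degrees of the graphs $\mathcal M_{2r}$. Note that $d_r\ge\alpha$ for $r\ge2$.

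\begin{thm}\label{ratio}
Let $\lambda\lhd\mu$ be partitions of $n$ and let $r=\mu_1-\lambda_1$. Then
\[ |\eta_\mu|\ge d_r\,|\eta_\lambda|. \]
Equality holds if and only if $\mu_1=3$, $\mu_2\le2$, and either $\lambda_1=3$, or $\alpha=1$ and $\lambda=(1^n)$. For every fixed $r\geq 1$ and $\lambda_1$, the constant $d_r$ is best possible.
\end{thm}

The case $r=0$ is Theorem \ref{known}. The cases $r\ge2$ give the next statement at once.

\begin{cor}
Conjecture \ref{conj} is true. It remains true for every $\alpha\ge1$, and in particular for $\Gamma_n$.
\end{cor}

Since $d_1=0$, the case $r=1$ needs a separate treatment. Call $\lambda$ {\em exceptional} if $|\eta_\mu|\le|\eta_\lambda|$ for some $\mu\rhd\lambda$ with $\mu_1>\lambda_1$.

\begin{thm}\label{range}
\textnormal{(i)} Let $\lambda\vdash n$ be exceptional with $\lambda_1=k\ge3$. Then more than $\alpha+1$ parts of $\lambda$ are equal to $k$, and $n>k(\alpha k-1)$.

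\noindent\textnormal{(ii)} Let $\alpha\in\{1,2\}$ and $k\ge4$. There is an integer $N_\alpha(k)$ with
\[ \alpha k^2-k<N_\alpha(k)\le\alpha k^2 \]
such that $n$ has an exceptional partition with first part $k$ if and only if $n\ge N_\alpha(k)$. For $n>N_\alpha(k)$ there are partitions $\lambda\lhd\mu$ of $n$ with $\lambda_1=k$ and $|\eta_\mu|<|\eta_\lambda|$.
\end{thm}

Consequently, if $\lambda_1\ge4$ and $\lambda_1>\sqrt n+\frac12$, then in $\Gamma_n$ we have $|\eta_\lambda|<|\eta_\mu|$ for {\em all} $\mu\rhd\lambda$. No value $4\le\lambda_1\le\sqrt n$ has this property for all $\lambda$. For $\mathcal M_{2n}$ the two bounds are $\sqrt{n/2}+\frac14$ and $\sqrt{n/2}$. Our last result locates the threshold exactly.

\begin{thm}\label{exact}
For all sufficiently large $k$,
\[ N_1(k)=k^2-\Big\lfloor(6-4\sqrt2)(k-1)-\frac12\Big\rfloor,\qquad N_2(k)=2k^2-\Big\lfloor\frac{k-5}{3}\Big\rfloor. \]
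\end{thm}

We have not made ``sufficiently large'' explicit. Some restriction is needed in the second formula, because $N_2(4)\le32$.

The paper is arranged as follows. In Section 2 we rewrite a formula of Lindzey as an average over a Poisson variable, and in Section 3 we use it to prove Theorem \ref{ratio}. Section 4 contains lemmas on exceptional partitions. Theorems \ref{range} and \ref{exact} are proved in Sections 5 and 6, and Section 7 lists a few eigenvalues near the threshold.

\section{Hook lengths and Poisson averages}

Let $\lambda\vdash n$ have first part $k$ and column lengths $c_1\ge\cdots\ge c_k$. For $S=\{s_1<\cdots<s_l\}\subseteq[k]$, put $P_S=\prod_{i=1}^l\big(c_{s_i}+\alpha(l-i)\big)$. The following formula is the only fact about $\eta_\lambda$ that we take from the literature.

\begin{thm}[{\cite[Section 4]{Lindzey}}]\label{lindzey}
For every real $\alpha$,
\[ \eta_\lambda=(-1)^{n-k}\sum_{S\subseteq[k]}(-1)^{k-|S|}P_S. \]
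\end{thm}

Let $Y$ be a Poisson random variable with mean $1/\alpha$, and let $X=\alpha Y$. Write $(x)_i=x(x-\alpha)\cdots(x-(i-1)\alpha)$. For every polynomial $g$ we have the standard identity
\begin{equation}\label{stein}
\E[(X)_i\,g(X)]=\E\,g(X+i\alpha).
\end{equation}
A {\em list} is a finite multiset $H$ of real numbers, and $H+y$ is obtained from $H$ by adding $y$ to each entry. Define
\[ \av H=\E\prod_{h\in H}(h-X). \]
The list of first-row hook lengths of $\lambda$ is $H(\lambda)=\{h_1,\dots,h_k\}$, where $h_j=c_j+\alpha(k-j)$. The next lemma is a convenient form of Theorem \ref{lindzey}. Closely related closed forms, obtained from finite differences of the hook product, appear in \cite{Lindzey}.

\begin{lm}\label{poisson}
$\eta_\lambda=(-1)^{n-k}\av{H(\lambda)}$.
\end{lm}

\begin{proof}
We claim that
\begin{equation}\label{expand}
\prod_{j=1}^k(h_j-x)=\sum_{S\subseteq[k]}(-1)^{k-|S|}(x)_{k-|S|}P_S .
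\end{equation}
Assume this for the columns $c_2,\dots,c_k$, and multiply the term of $S\subseteq\{2,\dots,k\}$ by
\[ h_1-x=(c_1+\alpha|S|)-\big(x-\alpha(k-1-|S|)\big). \]
This produces the terms of $S\cup\{1\}$ and of $S$ in (\ref{expand}), so the claim follows by induction. Now put $x=X$ and use $\E(X)_i=1$.
\end{proof}

By (\ref{stein}),
\begin{equation}\label{add}
\av{H\cup\{h\}}=h\av H-\av{H-\alpha}.
\end{equation}
Also, $(h-\delta-x)(h'+\delta-x)=(h-x)(h'-x)+\delta(h-h'-\delta)$, so that
\begin{equation}\label{transfer}
\av{H\cup\{h-\delta,h'+\delta\}}=\av{H\cup\{h,h'\}}+\delta(h-h'-\delta)\av H .
\end{equation}

Let $I_r=\{1,1+\alpha,\dots,1+(r-1)\alpha\}$. Call a list {\em admissible} if its $i$-th smallest entry is at least $1+(i-1)\alpha$ for every $i$. Each $H(\lambda)$ is admissible, and so is every sublist of an admissible list.

\begin{lm}\label{positive}
We have $\av{I_r}=d_r$. If $H$ is admissible, then
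\begin{itemize}
\item[\textnormal{(a)}] $\av H\ge0$, with equality only for $H=\{1\}$;
\item[\textnormal{(b)}] $\av H$ does not decrease when entries of $H$ are increased;
\item[\textnormal{(c)}] $\av{H+y}$ is a monic polynomial in $y$ of degree $|H|$ with nonnegative coefficients.
\end{itemize}
\end{lm}

\begin{proof}
By (\ref{add}), $\av{I_{r+1}}=\av{I_r+\alpha}-\av{I_r}$. The lists $I_r+\alpha$ and $I_r$ share the sublist $I_{r-1}+\alpha$, and their remaining entries differ by $r\alpha$. Hence
\[ \av{I_{r+1}}=r\alpha\av{I_{r-1}+\alpha}=r\alpha\big(\av{I_r}+\av{I_{r-1}}\big). \]
As $\av{I_0}=1$ and $\av{I_1}=0$, we get $\av{I_r}=d_r$.

If each entry $h$ of a list $K$ is increased by $y_h$, then $\av K$ becomes
\begin{equation}\label{multi}
\sum_{S\subseteq K}\av{K\setminus S}\prod_{h\in S}y_h .
\end{equation}
An admissible list $H$ of size $l$ arises in this way from $K=I_l$ with all $y_h\ge0$. By induction on $l$, the terms with $S\ne\emptyset$ are nonnegative, so $\av H\ge d_l$. This gives (a), since $d_l>0$ for $l\ne1$ and $\av{\{h\}}=h-1$. Parts (b) and (c) follow from (a) and (\ref{multi}) with $K=H$.
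\end{proof}

From now on we write $f(\lambda)=|\eta_\lambda|=\av{H(\lambda)}$. Let $\Delta$ be the forward difference operator.

\begin{lm}\label{leibniz}
Let $H$ be a list and let $A(j)=\av{H+j\alpha}$. Then
\[ \av{(H+r\alpha)\cup I_r}=\sum_{i=0}^r\binom ri d_{r-i}\,\Delta^iA(r-i). \]
If $H$ is admissible, then $\Delta^iA(j)\ge0$ for $j\ge0$, with strict inequality when $1\le i\le|H|$.
\end{lm}

\begin{proof}
Let $a(j)$ be the product of the entries of $I_j$. By (\ref{expand}) for the partition $(r)$,
\[ \prod_{h\in I_r}(h-x)=\sum_{i=0}^r(-1)^i\binom ri(x)_i\,a(r-i). \]
Hence, by (\ref{stein}), $\av{(H+r\alpha)\cup I_r}=\sum_i(-1)^i\binom ri a(r-i)A(r-i)=\Delta^r(aA)(0)$. Taking $H$ empty shows that $\Delta^ja(0)=d_j$. The formula is now the Leibniz rule for $\Delta^r(aA)$. The last assertion follows from Lemma \ref{positive}(c).
\end{proof}

\section{Proof of Theorem \ref{ratio}}

Let $\lambda\vdash n$ have columns $c_1,\dots,c_k$.

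\begin{lm}\label{least}
Let $1\le r\le n-k$. Among the partitions of $n$ which dominate $\lambda$ and have first part $k+r$, there is a least one $\lambda^{[r]}$. Its columns satisfy $c_j^*\ge c_j-r$ for $j\le k$ and $c_j^*=1$ for $k<j\le k+r$.
\end{lm}

\begin{proof}
Let $C_j=c_1+\cdots+c_j$, with $C_j=n$ for $j\ge k$. For $0\le j\le k+r$ put
\[ C_j^*=\min\{C_j,\ n-(k+r-j)\},\qquad c_j^*=C^*_j-C^*_{j-1}. \]
A minimum of concave sequences is concave, so the $c_j^*$ are weakly decreasing. For $j\le k$ both sequences in the minimum grow by at least $1$ at each step, and for $j\ge k$ the minimum is $n-(k+r-j)$. So the $c_j^*$ are the columns of a partition $\lambda^{[r]}\vdash n$, and $c_j^*=1$ for $j>k$.

Conjugation reverses dominance. Hence a partition of $n$ with $k+r$ columns dominates $\lambda$ if and only if its first $j$ columns contain at most $C_j^*$ boxes for each $j$, that is, if and only if it dominates $\lambda^{[r]}$. Finally, for $j\le k$ we have $n\ge C_j+k-j$. Thus $C_j^*\ge C_j-r$, and $c_j^*\ge C_j-r-C_{j-1}=c_j-r$.
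\end{proof}

\noindent{\bf Proof of Theorem \ref{ratio}.} We distinguish three cases.

\medskip\noindent
{\bf Case 1.} $r=0$. We include a proof in order to obtain the equality cases for all $\alpha$. It is standard that $\mu$ is reached from $\lambda$ through a chain of partitions, each step moving one box from a column $i$ to a column $j>i$. Here all these partitions have $k$ columns. By (\ref{transfer}), a step applied to a partition with hook list $H$ changes $f$ by
\[ (h_i-h_j-1)\av{H\setminus\{h_i,h_j\}}, \]
and $h_i-h_j>1$. By Lemma \ref{positive}(a) this is nonnegative. It vanishes exactly when $k=3$, the third column has length $1$ and $(i,j)=(1,2)$. All steps are of this kind if and only if $\mu_1=3$ and $\mu_2\le2$.

\medskip\noindent
{\bf Case 2.} $r=1$. Here $d_1=0$ and $f(\mu)>0$.

\medskip\noindent
{\bf Case 3.} $r\ge2$. By Case 1, $f(\mu)\ge f(\lambda^{[r]})$. We have $H(\lambda^{[r]})=(H+r\alpha)\cup I_r$, where $H=\{c_j^*+\alpha(k-j):j\le k\}$ is admissible. Since $c_j^*+r\alpha\ge c_j$, Lemmas \ref{leibniz} and \ref{positive}(b) give
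\[ f(\lambda^{[r]})\ge d_r\av{H+r\alpha}\ge d_rf(\lambda). \]
The first inequality is strict if $r\ge3$, by the term $i=1$ of Lemma \ref{leibniz}. It is also strict if $r=2$ and $k\ge2$, by the term $i=2$. If $r=2$ and $k=1$, then $\lambda=(1^n)$, $\lambda^{[2]}=(3,1^{n-3})$, and
\begin{equation}\label{hookcase}
f(\lambda^{[2]})=\alpha(n-3+2\alpha),\qquad d_2f(\lambda)=\alpha(n-1).
\end{equation}
These agree only for $\alpha=1$. Together with Case 1, this gives the equality cases.

\medskip
To see that $d_r$ is best possible, fix $k,r\ge1$, take $\lambda=(k^M)$ and let $M\to\infty$. Then $c_j^*=M+O(1)$ for $j\le k$. By (\ref{multi}), $f(\lambda)=M^k+O(M^{k-1})$ and $f(\lambda^{[r]})=d_rM^k+O(M^{k-1})$. \hfill$\square$

\begin{rem}
The formulas (\ref{hookcase}) hold for all $\alpha>0$. They show that Theorem \ref{ratio} is false for every $0<\alpha<1$.
\end{rem}

\section{Some preliminary lemmas}

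In the rest of the paper $k=\lambda_1\ge3$, and $m=c_k$ is the number of parts of $\lambda$ equal to $k$. For a list $H$ we write $B_s=\av{H+s\alpha}$ and
\[ \Phi_m(H)=(m+\alpha-1)B_1-2mB_0+2B_{-1}. \]
Put $H^\circ(\lambda)=\{h_1,\dots,h_{k-1}\}$.

\begin{lm}\label{criterion}
If $m\ge2$, then $f(\lambda^{[1]})-f(\lambda)=\Phi_m(H^\circ(\lambda))$. Moreover, $\lambda$ is exceptional if and only if $m>\alpha+1$ and $\Phi_m(H^\circ(\lambda))\le0$.
\end{lm}

\begin{proof}
If $\lambda=(k)$ there is nothing to prove. Otherwise, by Theorem \ref{ratio} and Lemma \ref{least}, $\lambda$ is exceptional if and only if $f(\lambda^{[1]})\le f(\lambda)$. Let $H=H^\circ(\lambda)$. By (\ref{add}), $f(\lambda)=mB_0-B_{-1}$.

Suppose $m=1$. Then $c^*_k=c^*_{k+1}=1$, so $H(\lambda^{[1]})=(K+2\alpha)\cup I_2$, where $K=\{c_j^*+\alpha(k-1-j):j<k\}$. Since $c_j^*+\alpha\ge c_j$, Lemmas \ref{leibniz} and \ref{positive} give
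\[ f(\lambda^{[1]})\ge\alpha\av{K+2\alpha}\ge B_0>B_0-B_{-1}=f(\lambda). \]

Suppose $m\ge2$. Then $\lambda^{[1]}$ has columns $c_1,\dots,c_{k-1},m-1,1$. By (\ref{add}),
\begin{align*}
f(\lambda^{[1]})&=\av{(H+\alpha)\cup\{m-1+\alpha\}}-\av{H\cup\{m-1\}}\\
&=(m+\alpha-1)B_1-mB_0+B_{-1},
\end{align*}
which proves the first assertion. Finally,
\[ \Phi_m(H)=2(B_1-2B_0+B_{-1})+(m+\alpha-3)(B_1-B_0)+(\alpha+1-m)B_0 . \]
As $H-\alpha$ is admissible and $|H|\ge2$, the first term is positive. If $2\le m\le\alpha+1$, the other two terms are nonnegative.
\end{proof}

Fix an integer $m>\alpha+1$, so that $m\ge3$. An {\em $m$-list} is a list whose $i$-th smallest entry is at least $m+i\alpha$ for every $i$. Sublists of $m$-lists are $m$-lists, and $H^\circ(\lambda)$ is an $m$-list. If $H$ is an $m$-list, then $H-2\alpha$ is admissible and is not $\{1\}$. Hence $0<B_{-2}\le B_{-1}\le B_0\le B_1$.

\begin{lm}\label{heredity}
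Let $H$ be an $m$-list with $\Phi_m(H)\le0$. Then $\Phi_m(H\setminus\{h\})<0$ for every $h\in H$.
\end{lm}

\begin{proof}
Suppose that $K=H\setminus\{h\}$ has $\Phi_m(K)\ge0$. Let $B_s=\av{K+s\alpha}$, and for $s=-1,0,1$ let $z_s=B_{s-1}/B_s\in(0,1]$ and $w_s=h+s\alpha-z_s$. By (\ref{add}), $\av{H+s\alpha}=w_sB_s$. Therefore
\[ \Phi_m(H)=w_0\Phi_m(K)+(m+\alpha-1)(w_1-w_0)B_1-2(w_0-w_{-1})B_{-1}. \]
Here $w_0>0$, $w_1-w_0\ge\alpha-1+z_0\ge\alpha z_0$ and $w_0-w_{-1}<\alpha+1$. Also, $\Phi_m(K)\ge0$ implies $(m+\alpha-1)B_1\ge2(m-1)B_0\ge4B_0$. Thus
\[ \Phi_m(H)>4\alpha B_{-1}-2(\alpha+1)B_{-1}\ge0, \]
a contradiction.
\end{proof}

For real $M\ge m$, let $H_M$ be the $m$-list $\{M+\alpha,M+2\alpha,\dots,M+(k-1)\alpha\}$.

\begin{lm}\label{moves}
Let $\lambda\vdash n$ be exceptional, and let $M=(n-m)/(k-1)$ be the mean length of its first $k-1$ columns.
\begin{itemize}
\item[\textnormal{(a)}] If $\nu$ is obtained by adding a box to the first column of $\lambda$, then $f(\nu^{[1]})<f(\nu)$.
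\item[\textnormal{(b)}] The partition of $n$ whose $k$-th and last column has length $m$, and whose other columns have lengths $\lfloor M\rfloor$ or $\lceil M\rceil$, is exceptional.
\item[\textnormal{(c)}] $\Phi_m(H_M)\le0$.
\end{itemize}
\end{lm}

\begin{proof}
Let $H=H^\circ(\lambda)$. Adding $1$ to $h_1$ changes $\Phi_m(H)$ by $\Phi_m(H\setminus\{h_1\})$, which is negative by Lemma \ref{heredity}. This proves (a).

Now let $i<j<k$ and $0<\delta\le c_i-c_j$, and replace $c_i,c_j$ by $c_i-\delta,c_j+\delta$. By (\ref{transfer}), $\Phi_m(H)$ changes by $\delta(h_i-h_j-\delta)\Phi_m(H\setminus\{h_i,h_j\})$. This is negative, by two applications of Lemma \ref{heredity}. The same argument applies to real column lengths which are at least $m$. Finitely many such moves lead to the columns in (b) when $\delta=1$, and to $k-1$ columns of length $M$ when real $\delta$ are allowed.
\end{proof}

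\begin{lm}\label{flat}
For $H=H_M$, put $z=B_{-1}/B_0$. Then
\begin{equation}\label{zbounds}
\frac{B_1}{B_0}=\frac{M+\alpha k+1-z}{M+\alpha},\qquad \frac{M}{M+\alpha(k-1)+1}\le z\le\frac{M}{M+\alpha(k-1)} .
\end{equation}
Consequently $\Phi_m(H_M)$ has the same sign as $T(M)$, where
\[ T(t)=(m+\alpha-1)(t+\alpha k+1-z)-2(m-z)(t+\alpha). \]
\end{lm}

\begin{proof}
We have $(H_M+\alpha)\cup\{M+\alpha\}=H_M\cup\{M+\alpha k\}$. Shift this list by $s\alpha$ and apply (\ref{add}) to both sides. This gives
\[ (M+\alpha+s\alpha)B_{s+1}=(M+\alpha k+s\alpha+1)B_s-B_{s-1}. \]
The case $s=0$ is the first part of (\ref{zbounds}). The case $s=-1$ gives the second part, because $0<B_{-2}\le B_{-1}$. Substitution then yields $(M+\alpha)\Phi_m(H_M)=T(M)B_0$.
\end{proof}

\section{Proof of Theorem \ref{range}}

(i) Lemma \ref{criterion} gives $m>\alpha+1$. Let $M=(n-m)/(k-1)$ and use the notation of Lemma \ref{flat}. By Lemma \ref{moves}(c), $\Phi_m(H_M)\le0$, and this forces $B_1<2B_0$. By (\ref{zbounds}), $M+\alpha k<2(M+\alpha)$. Hence $\alpha(k-1)+1<M+\alpha+1<2M$, and so $z>1/3$.

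Suppose that $n\le kL$, where $L=\alpha k-1$. Then $m\le n/k\le L$. Put $w=L-m\ge0$, so that
\[ M\le M_0:=L+\frac{w}{k-1}. \]
The linear function $T$ has slope $\alpha-1-m+2z<0$. Therefore
\begin{align*}
T(M)\ge T(M_0)&=\frac{w^2}{k-1}+(\alpha-2)w+2(\alpha-1)+z(2M_0-m+\alpha+1)\\
&\ge\frac{w^2}{k-1}-w+z\alpha(k+1)\ >\ -\frac{k-1}{4}+\frac k3\ >\ 0 .
\end{align*}
This contradicts Lemma \ref{flat}.

\medskip\noindent
(ii) Take $\lambda=(k^{\alpha k})$, so that $m=M=\alpha k$ and $H^\circ(\lambda)=H_M$. Since $k\ge4$, we have $M+\alpha\le5M/4$, and (\ref{zbounds}) gives $z\le k/(2k-1)\le4/7$. Thus
\[ T(M)=(M+\alpha)(1+z)-(2M+1-z)\le\tfrac{55}{28}M-2M<0, \]
and $\lambda$ is exceptional. Let $N_\alpha(k)$ be the least size of an exceptional partition with first part $k$. We have shown that $N_\alpha(k)\le\alpha k^2$, and (i) gives the lower bound. The remaining assertions follow from Lemma \ref{moves}(a). \hfill$\square$

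\section{Proof of Theorem \ref{exact}}

In this section $\alpha\in\{1,2\}$, $k$ is large, and all implied constants are absolute. Put
\[ \beta=6-4\sqrt2=0.3431\ldots,\qquad \gamma=\beta(k-1)-\tfrac12 . \]
Let $e_0=\lfloor\gamma\rfloor$ if $\alpha=1$, and $e_0=\lfloor(k-5)/3\rfloor$ if $\alpha=2$. By Theorem \ref{range}(ii), we must show that $\alpha k^2-e$ has an exceptional partition with first part $k$ for $e=e_0$, and has none for $e=e_0+1$. From now on $e\in\{e_0,e_0+1\}$.

For integers $k+1<a<2k$ and $\alpha+1<m<\alpha k$, let $\lambda(a,m)$ be the partition with $2k-a$ columns of length $\alpha k$, then $a-k-1$ columns of length $\alpha k-1$, and a last column of length $m$. Its size is $\alpha k^2-e$ exactly when
\begin{equation}\label{size}
m=(\alpha-1)k+a-1-e .
\end{equation}

\begin{lm}\label{family}
If $\alpha k^2-e$ has an exceptional partition with first part $k$, then it has one of the form $\lambda(a,m)$.
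\end{lm}

\begin{proof}
Let $m$ and $M$ be as in Lemma \ref{moves}. As $e<k$, we have $M\ge n/k>\alpha k-1$. By Lemma \ref{moves}(b), it suffices to show that $M<\alpha k$.

Suppose $M=\alpha k+\delta$ with $\delta\ge0$. Then $e=\alpha k-\delta(k-1)-m$, so $\delta=O(1)$. By (\ref{zbounds}), $z=\frac12+O(1/k)$. Lemmas \ref{moves}(c) and \ref{flat} now give
\[ 0\ge T(M)=\alpha(2\alpha-1)k-\big(\delta+2\alpha-\tfrac12\big)m+O(1). \]
Hence
\[ e\le\Big(\alpha-\delta-\frac{\alpha(2\alpha-1)}{\delta+2\alpha-\frac12}\Big)k+O(1)\le\frac{\alpha k}{4\alpha-1}+O(1), \]
since the bracket decreases for $\delta\ge0$. This is impossible for large $k$, because $\frac13<\beta$ and $\frac27<\frac13$.
\end{proof}

For $H=H^\circ(\lambda(a,m))$, which does not depend on $m$, put
\[ z_s=\frac{B_{s-1}}{B_s},\qquad p_s=\frac{B_{s+1}}{B_s}-2,\qquad q=\frac{-p_0}{2(\alpha-1+z_0)} . \]
Then $\Phi_m(H)/B_0=(m+\alpha-1)p_0+2(\alpha-1+z_0)$. So by Lemma \ref{criterion},
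\begin{equation}\label{qtest}
\lambda(a,m)\text{ is exceptional}\iff q\ge\frac1{m+\alpha-1}.
\end{equation}

\begin{lm}\label{series}
Let $\eps=1/\alpha$, $b=k+1-\eps$, $u=1/b$ and $v=1/a$. If $\alpha=1$, then
\[ q=2v-\tfrac12u-v^2+2uv-\tfrac34u^2-\tfrac32v^3-\tfrac14uv^2+\tfrac{21}8u^2v-\tfrac{17}{16}u^3+O(k^{-4}). \]
If $\alpha=2$, then
\[ 3q=\tfrac34u+v-\tfrac7{12}uv+\tfrac1{12}v^2+O(k^{-3}). \]
\end{lm}

\begin{proof}
The numbers $h/\alpha$ with $h\in H$ are $a,a+1,\dots,2k-1$ and $b,b+1,\dots,a-1-\eps$. So $R(y)=\prod_{h\in H}(h-\alpha y)$ satisfies
\[ (a-y)(b-y)R(y-1)=(2k-y)(a-\eps-y)R(y). \]
Put $y=Y-s$ and take expectations. Since $B_s=\E R(Y-s)$ and $\E[Yg(Y)]=\eps\,\E g(Y+1)$, we obtain
\begin{multline*}
(a+s)(b+s)B_{s+1}-\eps(a+b+2s-1)B_s+\eps^2B_{s-1}\\
=(2k+s)(a+s-\eps)B_s-\eps(2k+a+2s-\eps-1)B_{s-1}+\eps^2B_{s-2}.
\end{multline*}
With $\sigma=s+2-2\eps$ we have $2k+s=2(b+s)-\sigma$, and the last equation becomes
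\begin{equation}\label{boot}
p_s=\frac{\eps-\sigma-\eps z_s}{b+s}-\frac{\eps(1+2z_s)}{a+s}+\frac{\eps\big(\sigma-1+(\sigma+1)z_s+\eps z_sz_{s-1}\big)}{(a+s)(b+s)} .
\end{equation}
For bounded $s$ and large $k$, Lemma \ref{positive} gives $0<z_s\le1$. Hence $p_s=O(1/k)$, and
\begin{equation}\label{boot2}
z_s=\frac1{2+p_{s-1}}=\tfrac12-\tfrac14p_{s-1}+\tfrac18p_{s-1}^2+O(k^{-3}).
\end{equation}
We now apply (\ref{boot}) and (\ref{boot2}) alternately, starting from $z_s=\frac12+O(1/k)$. For $\alpha=1$ this gives, in turn,
\begin{align*}
p_s&=(\tfrac12-s)u-2v+O(k^{-2}),\\
z_s&=\tfrac12+\tfrac{2s-3}8u+\tfrac12v+O(k^{-2}),\\
p_{-1}&=\tfrac32u-2v+\tfrac{17}8u^2-uv-3v^2+O(k^{-3}),\\
z_0&=\tfrac12-\tfrac38u+\tfrac12v-\tfrac14u^2-\tfrac12uv+\tfrac54v^2+O(k^{-3}),\\
-p_0&=2v-\tfrac12u+v^2-\tfrac38u^2+\tfrac52v^3-\tfrac34uv^2-\tfrac18u^2v-\tfrac14u^3+O(k^{-4}).
\end{align*}
For $\alpha=2$ it gives
\begin{align*}
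p_s&=-(s+\tfrac34)u-v+O(k^{-2}),\\
z_0&=\tfrac12-\tfrac1{16}u+\tfrac14v+O(k^{-2}),\\
-p_0&=\tfrac34u+v-\tfrac1{32}u^2-\tfrac12uv+\tfrac14v^2+O(k^{-3}).
\end{align*}
The lemma follows on dividing $-p_0$ by $2z_0$ and by $2+2z_0$, respectively.
\end{proof}

\noindent{\bf Proof of Theorem \ref{exact}.} By Lemma \ref{family}, we need only consider the partitions $\lambda(a,m)$ with $m$ given by (\ref{size}).

\medskip\noindent
{\bf Case 1.} $\alpha=2$. Here $m+1=k+a-e$, so the condition $m<2k$ reads $a\le k+e$. By Lemma \ref{series},
\[ 3q-\frac3{m+1}=G(a)+O(k^{-3}),\qquad G(a)=\tfrac34u+v-\tfrac7{12}uv+\tfrac1{12}v^2-\frac3{k+a-e}. \]
Since $k+a-e\le1.7a$ and $1.7^2<3$, we have
\[ G'(a)=\frac{3}{(k+a-e)^2}-\frac1{a^2}+O(k^{-3})>0. \]
So $G$ is largest at $a=k+e$. Writing $e=k/3+\theta$ and recalling that $u=1/(k+\frac12)$, we find
\[ G(k+e)=-\frac9{16k^2}\Big(\theta+\frac{49}{36}\Big)+O(k^{-3}). \]
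If $e=e_0$, then $\theta\le-\frac53<-\frac{49}{36}$, and $\lambda(k+e,2k-1)$ is exceptional by (\ref{qtest}). If $e=e_0+1$, then $\theta\ge-\frac43>-\frac{49}{36}$, and no $\lambda(a,m)$ of this size is exceptional.

\medskip\noindent
{\bf Case 2.} $\alpha=1$. Here $m=a-1-e$, and $q>0$ by Lemma \ref{series}. So (\ref{qtest}) says that $\lambda(a,m)$ is exceptional if and only if
\[ G(a):=a-1-1/q\ \ge\ e. \]
Put $A=a/k\in(1,2)$ and $w=4-A$. Inverting the series in Lemma \ref{series} gives
\[ G(a)=k\Big(6-w-\frac8w\Big)-1+\psi(w)+\frac{\chi(A)}k+O(k^{-2}), \]
where
\[ \psi(w)=-3+\frac{16}w-\frac{20}{w^2},\qquad \chi(A)=\frac{-128+136A-4A^2-14A^3-A^4}{4A(4-A)^3}. \]
Let $W=4k-a$ and $x=W-2\sqrt2\,k$. The first term of $G(a)$ equals $\beta k-x^2/W$, and $\beta k-1+\psi(2\sqrt2)=\gamma$. Hence
\[ G(a)=\gamma-\frac{x^2}{W}+O\Big(\frac{1+|x|}k\Big). \]
As $W<3k$, there is an absolute constant $C$ such that $G(a)<\gamma$ whenever $|x|>C$.

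For bounded $x$ we expand one step further. We have $\psi'(2\sqrt2)=x_0/\sqrt2$, where $x_0=\frac52-2\sqrt2$. Therefore
\begin{equation}\label{local}
G(a)=\gamma+\frac1k\Big(\kappa-\frac{(x-x_0)^2}{2\sqrt2}\Big)+O(k^{-2}),
\end{equation}
where
\[ \kappa=\chi(4-2\sqrt2)+\frac{x_0^2}{2\sqrt2}=0.0517\ldots . \]

It remains to see that $\gamma$ is never close enough to an integer for the term of order $1/k$ to affect the outcome. Let $j=k-1$, $p=12j-1-2e$ and $\ell=p^2-128j^2$. Since $p$ is odd, $\ell\equiv1\pmod 8$. Moreover,
\begin{equation}\label{pell}
\gamma-e=\frac{p-8\sqrt2\,j}2=\frac{\ell}{32\sqrt2\,k}\big(1+O(1/k)\big).
\end{equation}

Suppose $e=e_0+1$. Then $\ell<0$, so $\ell\le-7$. As $7/(32\sqrt2)=0.154\ldots>\kappa$, equations (\ref{local}) and (\ref{pell}) give $G(a)<e$ for $|x|\le C$. For $|x|>C$ we have $G(a)<\gamma<e$. So no $\lambda(a,m)$ of this size is exceptional.

Suppose $e=e_0$. Then $\ell=1$ or $\ell\ge9$. Note that $x-x_0=W-2\sqrt2\,j-\frac52$, and choose $W$ to be the integer nearest to $2\sqrt2\,j+\frac52$. Then $a=(4-2\sqrt2)k+O(1)$ and $m=(2\sqrt2-2)k+O(1)$, so $\lambda(a,m)$ is defined. If $\ell\ge9$, we use $|x-x_0|\le\frac12$. If $\ell=1$, then $2\sqrt2\,j=p/4+O(1/k)$ with $p$ odd, and so $|x-x_0|=\frac14+O(1/k)$. In both cases
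\[ k(\gamma-e)\ge\frac{(x-x_0)^2}{2\sqrt2}-O(1/k). \]
By (\ref{local}), $k(G(a)-e)\ge\kappa-O(1/k)>0$. Hence $\lambda(a,m)$ is exceptional, and the proof is complete. \hfill$\square$

\section{Some values of $|\eta_\lambda|$}

The table compares $\lambda$ with $\lambda^{[1]}$ in $\Gamma_n$ for a few shapes near the threshold. The values follow from (\ref{add}) and Lemma \ref{criterion}. The last row shows that an exceptional partition can be smaller than the square $(k^k)$.

\begin{center}
\begin{tabular}{|r|lr|lr|c|}
\hline
$n$ & $\lambda$ & $|\eta_\lambda|$ & $\lambda^{[1]}$ & $|\eta_{\lambda^{[1]}}|$ & exceptional\\
\hline
$9$ & $3^3$ & $32$ & $4,3,2$ & $31$ & yes\\
$15$ & $4^3,3$ & $331$ & $5,4,3^2$ & $350$ & no\\
$16$ & $4^4$ & $465$ & $5,4^2,3$ & $443$ & yes\\
$24$ & $5^4,4$ & $6635$ & $6,5^2,4^2$ & $6697$ & no\\
$25$ & $5^5$ & $8544$ & $6,5^3,4$ & $8121$ & yes\\
$35$ & $6^5,5$ & $155681$ & $7,6^3,5^2$ & $154114$ & yes\\
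\hline
\end{tabular}
\end{center}

\end{document}
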